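# The Mirror Principle by Twisting Tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the mirror formula in Lian, Liu and Yau's *Mirror Principle II*. It applies to every convex projective manifold, with or without a torus action. The formula is the push-forward of one closed identity on the space of one-pointed stable maps.

## 1. Introduction

The mirror formula goes back to [4]. Its first proofs are due to Givental [14] and to Lian, Liu and Yau [20], and [8] gives an account of them. This paper concerns the general version in *Mirror Principle II* [21].

Let $X$ be a convex projective $n$-fold, and write $M_{0,k}(d,X)$ for the stack of genus $0$ stable maps of class $d$ with $k$ marked points. Let $V=V^+\oplus V^-$ be the sum of a convex and a concave bundle on $X$. The spaces $H^0(C,f^*V^+)\oplus H^1(C,f^*V^-)$ form a bundle $V_d$ on $M_{0,0}(d,X)$. With $c$ the Chern polynomial, one wants to know
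$$K_d=\int_{M_{0,0}(d,X)}c(V_d),\qquad \Phi(t)=\sum_{d\ne0}K_d\,e^{d\cdot t}.$$
These numbers are encoded in a series $HG[A]$. The main theorem of [21] says that a change of variables turns a hypergeometric series $HG[B]$ into $HG[A]$:
$$e^{-G/\alpha}\,HG[B](t)=HG[A](t+F).$$
There $X$ is an admissible balloon manifold, $V$ has a splitting type, and $c_1(V^+)-c_1(V^-)=c_1(X)$. The resulting formula for $\Phi$ is stated for general convex $X$ as Conjecture 9.1 of [21].

The balloon hypothesis is now known to be unnecessary. Besides the arguments using a torus action on $X$ [14, 16, 20, 21, 22], there are four main approaches.

* Bertram [3] and Lee [19] map the graph space to a linear sigma model. They then find the components and multiplicities of a limit cycle in MacPherson's graph construction.
* Gathmann [13] treats a very ample hypersurface, starting from his recursion for the virtual classes of relative stable maps [12].
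* Coates and Givental [7] combine their quantum Riemann–Roch theorem with the geometry of the Lagrangian cone. See also [6].
* Ciocan-Fontanine and Kim [5] cross walls between spaces of quasimaps.

Our proof needs none of these constructions, and no Euler data, linking or uniqueness theorem. It uses the normal crossing boundary of $M_{0,1}(d,X)$, ordinary Riemann–Roch, and the string, divisor and dilaton equations. Convex and concave summands, in any number, are handled by the same computation.

Several ingredients are borrowed. The closest work is [3, 19], where a line bundle is twisted along tails on the graph space and the correction is found to lie on combs. Reading the hypergeometric factor as the Chern class of a jet bundle is Gathmann's starting point [13]. The degree count in section 4 occurs in all three papers. Treating tails one degree at a time, and removing the resulting insertions by the dilaton equation, is as in [5]. Computing Chern characters through the boundary goes back to Mumford [23]; see also [7, 24]. What we add is the closed identity of Theorem 3.3, which we have not found elsewhere, and its direct proof.

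### 1.1. Main Ideas

Suppose for the moment that $V=L$ is a convex line bundle, and let $\psi$ be the cotangent class on $M_{0,1}(d,X)$.

*Step 1. Jets.* On an irreducible curve, a section of $f^*L$ is the same thing as its jet of order $L\cdot d$ at the marked point. Away from the boundary, the sections vanishing at that point therefore have Chern polynomial
$$P_d(\psi)=\prod_{k=1}^{L\cdot d}(x+L+k\psi).$$

*Step 2. Twisting.* On a reducible curve we twist $f^*L$ along the tails until all its degree lies on the marked component, where Step 1 applies. Each twist changes the Chern character by a boundary term, and this term telescopes.

*Step 3. The comb identity.* Exponentiating expresses $P_d(\psi)$ as a sum over combs. The handle of a comb carries the true Chern polynomial. A tooth of class $\beta$ carries a divided difference of $P_\beta$.

*Step 4. The change of variables.* For degree reasons each tooth pushes forward to a string, divisor or dilaton insertion. Removing these insertions produces $F$ and $G$.

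The outcome is Theorem 4.2, the equivariant mirror formula for any convex $X$. Section 5 restates it in the terms of [21] and extracts $\Phi$. Localization appears only there, because [21] defines $HG[B]$ by means of a normal bundle in a linear sigma model.

## 2. Set-up

### 2.1. Conventions

A bundle $W$ on $X$ is *convex* if $H^1(\mathbf P^1,f^*W)=0$ for every $f:\mathbf P^1\to X$. It is *concave* if $H^0(\mathbf P^1,f^*W)=0$ for every nonconstant $f$. Throughout, $X$ is connected and $TX$ is convex.

A torus $T$, possibly trivial, acts on $X$. Bundles and cohomology are $T$-equivariant. Cohomology has rational coefficients and is completed by degree when necessary. Degrees are complex degrees. A line bundle and its first Chern class have the same name, and we omit pull-backs by evaluation maps. The Chern polynomial is $c(W)=\prod(x+w_i)$, where the $w_i$ are the Chern roots. It extends to virtual bundles by expansion in $x^{-1}$.

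Curve classes lie in the semigroup $\Lambda\subset H_2(X,\mathbf Z)/\text{torsion}$ generated by rational curves. Let $H_1,\dots,H_m$ be equivariant lifts of a basis of $H^2(X)$. Put
$$H\cdot t=\sum H_it_i,\qquad d\cdot t=\sum (H_i\cdot d)\,t_i,\qquad q^d=e^{d\cdot t},\qquad z=-\alpha .$$
Denominators involving $z$ are expanded in $z^{-1}$. For $b<a$, the sum $\sum_{k=a}^b$ means $-\sum_{b<k<a}$.

### 2.2. The two series

Put $E=V^+-V^-$ and $\Omega=c(E)$. We make two assumptions.

**(A)** There are line bundles $L_i^+$ of nonnegative degree and $L_j^-$ of negative degree on all rational curves, such that
$$\Omega=\prod_i(x+L_i^+)\Big/\prod_j(x+L_j^-).$$

**(B)** $c_1(E)\cdot d\le c_1(X)\cdot d$ for all $d\in\Lambda$.

The bundle $V$ need not split. Define
$$P_d(z)=\prod_i\prod_{k=1}^{L_i^+\cdot d}(x+L_i^++kz)\ \prod_j\prod_{k=L_j^-\cdot d+1}^{0}(x+L_j^-+kz).$$
This polynomial is homogeneous of degree $c_1(E)\cdot d$.

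For $d\neq0$, let $ev:M_{0,1}(d,X)\to X$ be the evaluation map and let $\rho$ forget the marked point. Set
$$J_d=ev_*\frac1{z(z-\psi)},\qquad A_d=ev_*\frac{\rho^*c(V_d)}{z(z-\psi)},\qquad B_d=\Omega\,P_d(z)\,J_d .$$
Set also $J_0=1$ and $A_0=B_0=\Omega$. Then
$$HG[A](t)=e^{-H\cdot t/\alpha}\sum_d A_d\,q^d,\qquad HG[B](t)=e^{-H\cdot t/\alpha}\sum_d B_d\,q^d .$$

### 2.3. Nodes and tails

We use the following standard consequences of convexity [17, 2, 11]. The stack $M_{0,k}(d,X)$ is a smooth proper Deligne–Mumford quotient stack of dimension $n+c_1(X)\cdot d+k-3$. Each evaluation map is smooth. At every point, the smoothing parameters of the nodes are part of a system of local coordinates.

Let $M=M_{0,1}(d,X)$. The *root* of a one-pointed curve is the component containing the marked point. A node cuts the curve into two connected pieces, and the unmarked piece is its *tail*. When marked at the node, a tail is itself a one-pointed stable map. In particular it has a root and a nonzero class.

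Let $D_k$ be the stack of maps in $M$ together with an ordered list of $k$ distinct nodes, and let $\iota_k:D_k\to M$ forget the list. Étale locally on $M$, it is a disjoint union of intersections of $k$ coordinate hyperplanes. At the $i$-th node we write:

* $\beta_i$ for the class of the tail;
* $\eta_i$ for the cotangent class of the branch on the tail;
* $\xi_i$ for the tangent class of the other branch.

The normal direction that smooths this node has class $\delta_i=\xi_i-\eta_i$. When $k=1$ we drop the subscripts. For a class $v$ on $D_1$, let $v_i$ be its pull-back to $D_k$ through the $i$-th node.

The fiber product $D_k\times_MD_1$ consists of $D_{k+1}$, where the intersection is transverse, and $k$ copies of $D_k$, where the extra node is already on the list. The excess intersection formula [10, Theorem 6.3] gives
$$\iota_*(v)\cdot\iota_{k*}(w)=\iota_{k+1*}(w\,v_{k+1})+\iota_{k*}\Big(w\sum_{i=1}^k\delta_iv_i\Big).\tag{2.1}$$
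The following consequence is familiar from the moduli of curves; compare [15].

**Lemma 2.1.** *For any even class $u$ on $D_1$,*
$$\exp\Big(\iota_*\frac{\log(1+\delta u)}{\delta}\Big)=\sum_{k\ge0}\frac1{k!}\,\iota_{k*}(u_1\cdots u_k).$$

*Proof.* Put $U(\lambda)=\sum_k\frac{\lambda^k}{k!}\iota_{k*}(u_1\cdots u_k)$ and $v=u/(1+\lambda\delta u)$. Apply (2.1), use the symmetry of $D_k$, and shift $k$ by one in the excess terms. This gives
$$\iota_*(v)\,U(\lambda)=\sum_k\frac{\lambda^k}{k!}\,\iota_{k+1*}\big(u_1\cdots u_k\,(1+\lambda\delta_{k+1}u_{k+1})\,v_{k+1}\big)=U'(\lambda).$$
Since $U(0)=1$, we get $U(1)=\exp\big(\iota_*\int_0^1v\,d\lambda\big)$. $\square$

We also use the Riemann–Roch formula
$$ch(Rh_*W)=h_*\big(ch(W)\,td(T_h)\big)$$
for a representable projective morphism $h$ of smooth quotient stacks [9]. For $h=\iota$ the Todd factor is $(1-e^{-\delta})/\delta$.

### 2.4. Extra marked points

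On $M_{0,1+k}(d,X)$, let $\pi$ be the universal curve and $f$ the universal map. The section $\sigma$, the map $ev$ and the class $\psi$ always refer to the first marked point. Put
$$E_d=R\pi_*\big(f^*E(-\sigma)\big)=R\pi_*f^*E-ev^*E .$$
This class vanishes for $d=0$, and it is compatible with forgetting the $k$ extra points. For $d\ne0$, the class $R\pi_*f^*E$ is the pull-back of $V_d$. Hence $\rho^*c(V_d)=\Omega\,c(E_d)$.

Let $\xi_1,\dots,\xi_k$ be the tangent classes at the extra points. For polynomials $\gamma_i(\xi)$ with coefficients in the cohomology of $X$, put
$$\langle\gamma_1,\dots,\gamma_k\rangle_d=ev_*\frac{c(E_d)\prod_i\gamma_i(\xi_i)}{z-\psi}.$$
The coefficients of $\gamma_i$ are pulled back at the $i$-th extra point. The bracket is zero if $d=0$ and $k\le1$.

In all other cases, the dilaton, string and divisor equations [8, Chapter 10] read
$$\langle\gamma_1,\dots,\gamma_k,\xi\rangle_d=(1-k)\,\langle\gamma_1,\dots,\gamma_k\rangle_d,\tag{2.2}$$
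$$\langle\tau^{\otimes(k+1)}\rangle_d=(\tau/z+\tau\cdot d)\,\langle\tau^{\otimes k}\rangle_d .\tag{2.3}$$
Here $\tau$ is any combination of $1,H_1,\dots,H_m$ with scalar coefficients, and $1\cdot d=0$. The factor $c(E_d)$ does not affect these equations, by the projection formula.

## 3. The Comb Identity

This section uses (A) but not (B).

**Lemma 3.1.** *Let $p$ be a family of one-pointed nodal curves of genus $0$, with section $\sigma$ and cotangent class $\psi$. Let $N$ be a line bundle which, on each fiber, has degree $\ell\in\mathbf Z$ on the root and degree $0$ on the other components. Then*
$$ch(Rp_*N)=\sum_{k=0}^{\ell}e^{\sigma^*N+k\psi}.$$

*Proof.* On each fiber, $N(-(\ell+1)\sigma)$ has no sections and has Euler characteristic $0$. So its derived push-forward vanishes. For every integer $k$, the quotient $N(-k\sigma)/N(-(k+1)\sigma)$ is a line bundle on the section, of class $\sigma^*N+k\psi$. Add these up. $\square$

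**Lemma 3.2.** *Let $L$ be any line bundle on $X$, and put $j_d(z)=\sum_{k=1}^{L\cdot d}e^{L+kz}$. Then on $M=M_{0,1}(d,X)$,*
$$j_d(\psi)-ch\,R\pi_*\big(f^*L(-\sigma)\big)=\iota_*\frac{j_\beta(\xi)-j_\beta(\eta)}{\xi-\eta}.$$
*On the right, $L$ is evaluated at the node, and the division is carried out in formal power series.*

*Proof.* Two tails of a curve are either disjoint or nested. If they are strictly nested, the curve between their nodes is a stable map with two marked points, and so is nonconstant. Fixing an ample class on $X$, we see that the inner tail has smaller ample degree. In particular, distinct tails of the same class are disjoint.

The tails of class $\beta$ therefore form a divisor $Z_\beta$ in the universal curve, and $Z_\beta$ is the universal tail over the corresponding part of $D_1$. Write $p:Z_\beta\to D_1$ for the projection.

Near the node of such a tail, the universal curve is $w_1w_2=\epsilon$, where $\epsilon$ is the smoothing parameter, and $Z_\beta$ is $w_1=0$. Elsewhere along the tail, $Z_\beta$ is $\epsilon=0$. Thus $Z_\beta$ is a Cartier divisor transverse to the other branch, and $\mathcal O(Z_\beta)$ has class $\xi$ at the node. Each tail of class $\beta$ contributes to $\mathcal O(Z_\beta)$ degree $-1$ on its own root, degree $+1$ on the component to which it is attached, and degree $0$ elsewhere.

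List the finitely many classes of tails in order of nondecreasing ample degree. Starting from $f^*L$, twist by $(L\cdot\beta)Z_\beta$ for each $\beta$ in turn.

Consider the step for $\beta$. Put $\ell=L\cdot\beta$, and let $N$ be the bundle obtained so far. Given a tail of class $\beta$, we have already twisted along every tail strictly inside it, and along no tail containing it. Each of these twists moved the whole $L$-degree of a smaller tail across its node. So $N$ has degree $\ell$ on the root of the given tail and degree $0$ on its other components. At its node, $N$ still has class $L$.

For any integer $r$, it follows that
$$N(rZ_\beta)/N((r-1)Z_\beta)=N(rZ_\beta)|_{Z_\beta}$$
has degree $\ell-r$ on the root of the tail, degree $0$ elsewhere, and class $L+r\xi$ at the node. Apply Lemma 3.1 to $p$ and Riemann–Roch to $\iota$. The step for $\beta$ increases $ch\,R\pi_*N$ by
$$\iota_*\Big(\frac{e^L\,(1-e^{\eta-\xi})}{\xi-\eta}\sum_{r=1}^{\ell}\sum_{k=0}^{\ell-r}e^{r\xi+k\eta}\Big).$$

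For every integer $\ell$ we have
$$(1-e^{\eta-\xi})\sum_{r=1}^{\ell}\sum_{k=0}^{\ell-r}e^{r\xi+k\eta}=\sum_{k=1}^{\ell}\big(e^{k\xi}-e^{k\eta}\big).$$
Indeed, both sides vanish at $\ell=0$. From $\ell-1$ to $\ell$ the double sum grows by $\sum_{r=1}^{\ell}e^{r\xi+(\ell-r)\eta}$, and multiplication by $1-e^{\eta-\xi}$ telescopes this to $e^{\ell\xi}-e^{\ell\eta}$. So the total increase over all steps is the right side of the lemma.

After the last step, the bundle has degree $L\cdot d$ on the root of the whole curve and degree $0$ elsewhere. It has class $L$ at $\sigma$, since no tail meets $\sigma$. By Lemma 3.1 its push-forward has Chern character $e^L+j_d(\psi)$. We started from
$$ch\,R\pi_*f^*L=e^L+ch\,R\pi_*\big(f^*L(-\sigma)\big),$$
so the total increase is also the left side of the lemma. $\square$

A *comb* is obtained by attaching $k$ one-pointed stable maps, the *teeth*, to the extra points of a $(1+k)$-pointed stable map, the *handle*. Handle and teeth may be reducible. This defines
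$$gl:\ M_{0,1+k}(d_0,X)\times_{X^k}\prod_{i=1}^kM_{0,1}(d_i,X)\longrightarrow M_{0,1}(d_0+\dots+d_k,X).$$
Stability requires $d_1,\dots,d_k\ne0$, and also $d_0\ne0$ if $k\le1$. Define the polynomial
$$\mu_\beta(\xi,\eta)=\frac{P_\beta(\xi)-P_\beta(\eta)}{\xi-\eta}.$$

**Theorem 3.3.** *On $M_{0,1}(d,X)$,*
$$P_d(\psi)=\sum_{k\ge0}\frac1{k!}\sum_{d_0+\dots+d_k=d}gl_*\Big(c(E_{d_0})\prod_{i=1}^k\mu_{d_i}(\xi_i,\eta_i)\Big).$$

*Proof.* By (A), $E$ has the same Chern character as $\sum L_i^+-\sum L_j^-$. By Riemann–Roch for $\pi$, the class $ch(E_d)$ depends only on $ch(E)$. So we can compute it by adding the identities of Lemma 3.2 for the $L_i^+$ and subtracting those for the $L_j^-$.

In the resulting identity, discard degree $0$ and multiply the part of degree $r\ge1$ by $(-1)^{r-1}(r-1)!\,x^{-r}$. This operation replaces $e^w$ by $\log(1+w/x)$ for every $w$ of degree one. On the right side it acts directly on the numerator, because division by $\delta$ lowers degree by one and $\iota_*$ raises it by one. Since the rank of $E_d$ equals the degree of $P_d$, we obtain
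$$\log\frac{P_d(\psi)}{c(E_d)}=\iota_*\Big(\frac1\delta\log\frac{P_\beta(\xi)}{P_\beta(\eta)}\Big).$$

Put $u=\mu_\beta(\xi,\eta)/P_\beta(\eta)$, so that $P_\beta(\xi)/P_\beta(\eta)=1+\delta u$. Let $\mathcal D(d)=\coprod_k[D_k/S_k]$ be the stack of maps in $M_{0,1}(d,X)$ together with a set $S$ of nodes. Lemma 2.1 says that
$$\frac{P_d(\psi)}{c(E_d)}\ \text{ is the push-forward of }\ \prod_{e\in S}u_e\ \text{ from }\mathcal D(d).\tag{3.1}$$

Given $S$, cut the curve at those nodes of $S$ that do not lie on the tail of another node of $S$. Suppose there are $k$ of them. Up to the $k!$ orderings, the result is a handle and $k$ teeth, each tooth carrying an arbitrary set of nodes. In other words, this part of $\mathcal D(d)$ is the quotient by $S_k$ of
$$\coprod_{d_0+\dots+d_k=d}M_{0,1+k}(d_0,X)\times_{X^k}\prod_{i=1}^k\mathcal D(d_i).$$
These fiber products are transverse, since the evaluation maps are smooth. We may therefore push forward first along each $\mathcal D(d_i)\to M_{0,1}(d_i,X)$, and apply (3.1) to each tooth. This gives
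$$\frac{P_d(\psi)}{c(E_d)}=\sum_k\frac1{k!}\sum_{d_0+\dots+d_k=d}gl_*\prod_{i=1}^k\frac{u_i\,P_{d_i}(\eta_i)}{c(E_{d_i})}.$$

The kernel of restriction from a comb to its handle consists of functions on the teeth that vanish at the attaching points. Hence $gl^*E_d=E_{d_0}+\dots+E_{d_k}$. Multiply the last display by $c(E_d)$ and use $u_iP_{d_i}(\eta_i)=\mu_{d_i}(\xi_i,\eta_i)$. $\square$

## 4. The Mirror Transformation

For $d\neq0$, put $y_d(z)=ev_*\,\mu_d(z,\psi)$. This is a polynomial in $z$ and $x$ with coefficients in $H_T^*(X)$. Put
$$y(z)=\sum_{d\ne0}y_d(z)\,q^d,\qquad I=\sum_dP_d(z)\,J_d\,q^d .$$
Thus $HG[B](t)=e^{H\cdot t/z}\,\Omega\,I$.

**Lemma 4.1.** *We have*
$$zI=z+y(z)+\sum_{d,k}\frac{q^d}{k!}\,\big\langle y(\xi)^{\otimes k}\big\rangle_d .$$
*In particular, $z+y(z)$ is the part of $zI$ polynomial in $z$.*

*Proof.* Divide Theorem 3.3 by $z-\psi$ and apply $ev_*$. Since
$$\frac{P_d(\psi)}{z-\psi}=\frac{P_d(z)}{z-\psi}-\mu_d(z,\psi),$$
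the left side becomes $zP_d(z)J_d-y_d(z)$. On the right, integrate over the teeth first. The class $\eta_i$ is the class $\psi$ of the $i$-th tooth, so that tooth leaves the insertion $y_{d_i}(\xi_i)$ on the handle. Now sum over $d$. The last assertion holds because every bracket is $O(z^{-1})$. $\square$

**Theorem 4.2.** *Let $X$ be a convex projective manifold, and assume (A) and (B). Then*
$$I=F_0\Big(1+\frac{g+H\cdot F}{z}\Big)+O(z^{-2}),$$
*where $F_0-1,F_1,\dots,F_m$ and $g$ are series in $q$ without constant term, and $F=(F_1,\dots,F_m)$. The $F_i$ have rational coefficients, and $g$ has coefficients in $H_T^*(pt)[x]$. With $G=\alpha\log F_0-g$,*
$$e^{-G/\alpha}\,HG[B](t)=HG[A](t+F).\tag{4.1}$$
*Among series without constant term whose coefficients are scalar polynomials in $\alpha$, the pair $(G,F)$ is the only one for which*
$$e^{-G/\alpha}\,HG[B](t)-e^{-H\cdot(t+F)/\alpha}\,\Omega=O(\alpha^{-2}).\tag{4.2}$$

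*Proof.* The polynomial $\mu_d$ has degree $c_1(E)\cdot d-1$, and $ev$ has relative dimension $c_1(X)\cdot d-2$. By (B), $y_d$ is homogeneous of degree at most one in $z$, $x$ and cohomology. Therefore
$$y(z)=az+\tau,$$
where $a$ has rational coefficients and $\tau$ has coefficients in $\mathbf Q\oplus\mathbf Qx\oplus H^2_T(X)$. Lemma 4.1 gives the stated expansion of $I$, with
$$F_0=1+a,\qquad g+H\cdot F=\tau/F_0 .$$
It also gives
$$zI=F_0z+\tau+\sum_{d,k}\frac{q^d}{k!}\sum_{r\ge0}\frac{a^r}{r!}\,\langle\tau^{\otimes k},\xi^{\otimes r}\rangle_d.\tag{4.3}$$

Suppose that $d\ne0$ or $k\ge2$. By (2.2) and the binomial series, the inner sum is $F_0^{1-k}\langle\tau^{\otimes k}\rangle_d$. We have $\langle\ \rangle_d=zA_d/\Omega$ for $d\neq0$, and $\langle\tau,\tau\rangle_0=\tau^2/z$. So by (2.3) the inner sum equals
$$F_0^{1-k}\,(\tau/z+\tau\cdot d)^k\,zA_d/\Omega.\tag{4.4}$$

Suppose instead that $d=0$ and $k\le1$. Then the inner sum vanishes. Indeed, when the moduli space exists it is $\overline M_{0,1+k+r}\times X$, and its first factor has dimension $k+r-2<r$. On the other hand, (4.4) takes the values $F_0z$ and $\tau$ in these two cases, and these are the first two terms of (4.3).

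Thus $zI$ is the sum of $q^d/k!$ times (4.4) over all $d$ and $k$. Summing over $k$,
$$\Omega I=F_0\sum_dA_d\,q^d\exp\frac{\tau/z+\tau\cdot d}{F_0}=F_0\,e^{(g+H\cdot F)/z}\sum_dA_d\,e^{d\cdot(t+F)}.$$
Multiplying by $e^{H\cdot t/z}$ gives (4.1), since $F_0e^{g/z}=e^{G/\alpha}$. As $A_d=O(\alpha^{-2})$ for $d\ne0$, (4.2) follows.

Finally, condition (4.2) says that $e^{-G/\alpha}I-e^{-H\cdot F/\alpha}=O(\alpha^{-2})$. Suppose two pairs satisfy it. Take a class $d$ of least ample degree at which their coefficients differ, say by $\Delta G$ and $\Delta F$. Comparing coefficients of $q^d$ gives
$$(H\cdot\Delta F-\Delta G)/\alpha=O(\alpha^{-2}).$$
The numerator is polynomial in $\alpha$, so it is zero. The classes $1,H_1,\dots,H_m$ are linearly independent over the scalars, so $\Delta G=\Delta F=0$, a contradiction. $\square$

## 5. Applications

### 5.1. Linear sigma models

In [21] the class $B_d$ is written with $1/e(X_0/W_d)$ in place of $J_d$. We recall the notation and check that the two agree.

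The group $S^1\times T$ acts on the graph space $M_d(X)=M_{0,0}((1,d),\mathbf P^1\times X)$. One component of the $S^1$-fixed locus is a copy of $M_{0,1}(d,X)$. It consists of a constant section with a curve of class $d$ attached over a fixed point of $\mathbf P^1$. In the convention of [21], the tangent weight at that point is $-\alpha=z$.

A linear sigma model is a compact orbifold $W_d$ with an equivariant birational morphism $\varphi:M_d(X)\to W_d$. Its $S^1$-fixed components $X_r$ are copies of $X$. The only fixed component over $X_0$ is the above $M_{0,1}(d,X)$, on which $\varphi$ is $ev$. We need no other part of the definition.

**Lemma 5.1.** *The equivariant Euler class of the normal bundle of $X_0$ satisfies $1/e(X_0/W_d)=J_d$.*

*Proof.* This is the usual argument, as in [3, 21]. The localization theorem [1, 18] says that push-forward from the fixed locus becomes an isomorphism once the weights nontrivial on $S^1$ are inverted. It also says that the fundamental class corresponds to the inverse Euler class of the normal bundle. In particular, writing $i_r$ for the inclusion of $X_r$,
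$$[W_d]=\sum_ri_{r*}\frac{[X_r]}{e(X_r/W_d)}.\tag{5.1}$$

The normal directions to $M_{0,1}(d,X)$ in $M_d(X)$ move the attaching point and smooth the node. Their classes are $z$ and $z-\psi$. Localize both sides of $\varphi_*[M_d(X)]=[W_d]$, and compare the terms supported on $X_0$. $\square$

In Conjecture 9.1 of [21], $W_d$ is the possibly singular image of $M_d(X)$ in the linear sigma model of a product of projective spaces, and the localization formula (5.1) is assumed. The same proof applies. The map $\varphi$ is birational onto its image because it is injective on the dense open set of maps with smooth domain.

### 5.2. The formula for $\Phi$

**Theorem 5.2.** *Let $X$ be a convex projective $n$-fold. Suppose that $V$ satisfies (A), that $c_1(V^+)-c_1(V^-)=c_1(X)$, and that*
$$s=rk\,V^+-rk\,V^--(n-3)\ge0 .$$
*Take $F,G$ from Theorem 4.2, and put $\tilde t=t+F$. Then, in the nonequivariant limit,*
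$$\frac1{s!}\Big(\frac d{dx}\Big)^s\Big|_{x=0}\int_X\Big(e^{-G/\alpha}HG[B](t)-e^{-H\cdot\tilde t/\alpha}\,\Omega\Big)=\alpha^{-3}x^{-s}\Big(2\Phi(\tilde t)-\sum_i\tilde t_i\frac{\partial\Phi}{\partial\tilde t_i}\Big).$$
*The series $F,G$ are determined by requiring the integrand to be $O(\alpha^{-2})$.*

*Proof.* By (4.1), the integral equals
$$\sum_{d\ne0}e^{d\cdot\tilde t}\int_{M_{0,0}(d,X)}c(V_d)\ \rho_*\frac{e^{H\cdot\tilde t/z}}{z(z-\psi)}.$$
We have $rk\,V_d-\dim M_{0,0}(d,X)=s$. So the coefficient of $x^s$ in $c(V_d)$ is a class of top degree, and its integral is $x^{-s}K_d$. Only the degree zero part of the second factor then contributes. Since $\rho_*\psi=-2$, that part is
$$z^{-3}\rho_*(H\cdot\tilde t+\psi)=\alpha^{-3}(2-d\cdot\tilde t).$$
Summing over $d$ proves the formula. The last assertion is part of Theorem 4.2. $\square$

### 5.3. Balloon manifolds

Let $X$ be an admissible balloon manifold, and let $V$ be a mixed bundle with a splitting type and with $c_1(V^+)-c_1(V^-)=c_1(X)$, as in [21]. Then $X$ is convex and has linear sigma models. Condition (A) is part of the definition of a splitting type for the Chern polynomial [21, §7.2], and (B) holds with equality.

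By Lemma 5.1,
$$B_d=\frac{\prod_i\prod_{k=0}^{L_i^+\cdot d}(x+L_i^+-k\alpha)\ \prod_j\prod_{k=1}^{-L_j^-\cdot d-1}(x+L_j^-+k\alpha)}{e(X_0/W_d)}\qquad(d\neq0),$$
which is the hypergeometric class of [21]. Our $A_d$ is the class used there, in the form displayed in [21, §7.1]. So (4.1) is the equivariant mirror formula of that paper, and Theorem 5.2 is its formula for $\Phi$. The Euler class version follows by multiplying (4.1) by $c(V^-)$, which makes it polynomial in $x$, and setting $x=0$.

Since $T$ may be trivial, we also obtain Conjecture 9.1 of [21] for all the manifolds it concerns. We read that statement with the conventions used earlier in [21]: $HG[B]$ includes the factor $e^{-H\cdot t/\alpha}$, and $G$ may depend polynomially on $\alpha$. Uniqueness refers to condition (4.2).

## 6. Generalizations and Concluding Remarks

### 6.1. Other multiplicative classes

The Chern polynomial entered Theorem 3.3 only through the series $\log(1+w/x)$. Let $b(w)$ be any power series over a $\mathbf Q$-algebra with invertible constant term. Replace $c$ by the corresponding multiplicative class, and each factor $x+w$ of $P_d$ by $b(w)$. Using $\log(b(w)/b(0))$, the same proof gives the comb identity for $b$.

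### 6.2. The role of the hypotheses

Condition (B) served only to show that $y(z)$ has degree at most one. Lemma 4.1 holds without it. In the language of [6, 7], that lemma places the hypergeometric modification of the small $J$-function on the twisted Lagrangian cone.

Convexity of $X$, the standing assumption of [21], gave us smooth moduli stacks with normal crossing boundary. We have not treated the nonconvex case, for which see [7, 19, 22].
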